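\documentclass[twocolumn,nofootinbib,prd]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{A complete holographic dark sector from second order invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infrared cutoffs built from curvature invariants have been proposed
as a common origin of dark matter and dark energy. The known
cutoffs of this kind still need particle dark matter, a large
radiation-like term or a bare vacuum energy. We construct a cutoff
from two second order invariants, with one dimensionless parameter
and no scale, that generates the whole dark sector from baryons and
radiation alone. The model is solved in closed form. Its Hubble rate
stays within $0.65\%$ of $\Lambda$CDM at all redshifts, and a
deformation of it reproduces $\Lambda$CDM exactly. We then show that
cosmography fixes the sound speed of every scale-free algebraic
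cutoff. As a consequence, any such cutoff imposed pointwise on a
perfect fluid is ill posed at the onset of acceleration. We remove
this obstruction with a covariant divergence term, of dimensionless
strength $\sigma$, which leaves the background unchanged. The linear
Einstein--Boltzmann system is then well posed for every $\sigma>0$,
and on the exact background its solutions are those of $\Lambda$CDM
up to $O(1/\sigma)$, uniformly on small scales.
\end{abstract}

\maketitle

\section{Introduction}

General Relativity describes the observed Universe only if two dark
components are added to baryons and radiation. Dark energy (DE)
drives the acceleration found with supernovae \cite{Riess,Perl}, and
dark matter (DM) makes up about $84\%$ of the clustering matter
\cite{Planck}. The $\Lambda$CDM model introduces them as unrelated
ingredients.

The holographic principle suggests a geometrical alternative. If the
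energy of a region of size $L$ saturates the black hole bound
\cite{CKN,Li}, there is a density
\begin{equation}
\rho_X\propto L^{-2}\,,
\end{equation}
and the problem becomes the choice of $L$. Cutoffs that do not refer
to the future have been built from the Ricci scalar \cite{Gao}, from
$H^2$ and $\dot H$ \cite{GO}, and from the Ricci and Gauss--Bonnet
invariants together \cite{Sar}.

Aviles, Bonanno, Luongo and Quevedo \cite{ABLQ} took $L^{-2}$
proportional to the square root of a second order invariant, and
argued that one fluid then acts as both DM and DE. Their unification
is partial. The fits require an input matter density
$\Omega_m\simeq0.15$, three times that of baryons, and the fluid adds
a radiation-like term equal to $0.7$ times the input radiation. The
power spectra were computed by replacing the fluid with standard
components of similar equation of state.

Later work has not closed this gap. For the cutoff of
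Ref.~\cite{GO}, the absence of extra radiation selects the Ricci
case, which supplies only one quarter of the matter when its DE is a
constant \cite{Sharma,GCS}. Trivedi and Scherrer \cite{TS} obtained
all the DM from the Ricci cutoff, but had to add a negative bare
vacuum energy. They identified clustering as the main unresolved
issue. Other constructions put a constant into the cutoff
\cite{Granda11}, allow a general function of the horizons \cite{NO},
or use higher derivatives of $H$, which bring additional modes
\cite{Granda26}. As for perturbations, the Ricci model is unstable
when its defining relation is perturbed directly \cite{KT,dC}, so the
sound speed is usually prescribed by hand \cite{CS}.

In this paper we give a cutoff that produces all of the DM and DE,
with no particle DM, no dimensionful constant and no radiation-like
term at early times. We show that the instability of the Ricci model
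is shared by every scale-free algebraic cutoff, and we give a
covariant form of the holographic relation in which the fluid
clusters as cold DM. All results are analytic. The numbers quoted are
evaluations of closed formulas, and no fit is performed.

Section~\ref{sec2} defines the cutoff and Sec.~\ref{sec3} solves for
the expansion history. Section~\ref{sec4} relates cosmography to
stability, Sec.~\ref{sec5} treats inhomogeneities, and
Sec.~\ref{sec6} contains the conclusions.

\section{The theoretical framework}
\label{sec2}

We use signature $(-+++)$, $\kappa=8\pi G$ and a flat
Friedmann--Robertson--Walker (FRW) background. A prime denotes
$d/d\ln a$. The visible density is $\rho_v=\rho_b+\rho_r$, with
$\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$. The holographic
component $X$ is a separately conserved perfect fluid. The total
density $\rho=\rho_v+\rho_X$ and the total pressure $p=w\rho$ obey
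\begin{equation}\label{fried}
3H^2=\kappa\rho\,,\qquad 2\dot H=-\kappa(\rho+p)\,.
\end{equation}
We work in the physical range $\rho>0$, $-1<w<1/3$.

The Kretschmann and Euler invariants are
\begin{eqnarray}
I_1&=&C^2+2R_{\mu\nu}R^{\mu\nu}-\tfrac13R^2\,,\nonumber\\
I_3&=&-C^2+2R_{\mu\nu}R^{\mu\nu}-\tfrac23R^2\,,
\end{eqnarray}
where $C^2$ is the square of the Weyl tensor. On the
background\footnote{These expressions differ from those printed in
Ref.~\cite{ABLQ}, which give $I_1=300H^4$ in de Sitter space instead
of $24H^4$. The printed expressions still define scale-free functions
of the invariants $U$ and $V$ introduced below, so Sec.~\ref{sec4}
covers them too.}
\begin{eqnarray}
I_1&=&12\big[(\dot H+H^2)^2+H^4\big]\,,\nonumber\\
I_3&=&-24H^2(\dot H+H^2)\,.
\end{eqnarray}
We shall use the square roots of two second order invariants,
\begin{equation}
U=\sqrt{R^2}\,,\qquad V=\sqrt{(I_1+I_3)/3}\,.
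\end{equation}
On the background $U^2=3(I_1-I_3)$, and in the physical range
\begin{equation}\label{UV}
U=\kappa(\rho-3p)\,,\qquad V=\kappa(\rho+p)\,.
\end{equation}

We call a cutoff \emph{algebraic} if $\rho_X=F$, where $F$ is a
scalar function of the Riemann tensor without its derivatives. We
call it \emph{scale free} if $F$ is positively homogeneous of degree
one. On the background we can then write $F=\rho\,\Omega_X(w)$, and
the Friedmann equation becomes
\begin{equation}\label{law}
W(\rho,p)\equiv\rho-F=\rho\,g(w)=\rho_v\,,\qquad g=1-\Omega_X\,.
\end{equation}

Let $f\simeq0.157$ be the baryon fraction of the matter. A complete
dark sector requires
\begin{equation}\label{three}
\Omega_X(\tfrac13)=0\,,\quad \Omega_X(0)=1-f\,,\quad
\Omega_X(-1)=1\,.
\end{equation}
These conditions express the absence of extra radiation, the correct
amount of DM, and a de Sitter vacuum.

The earlier families cannot meet all three. With constants $c_1,c_2$,
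the cutoff of Ref.~\cite{GO}, the root of a single second order
invariant \cite{ABLQ} and the cutoff of Ref.~\cite{Sar} give,
respectively,
\begin{eqnarray}
\Omega_X&=&c_1(1-3w)+c_2(1+w)\,,\nonumber\\
\Omega_X&=&\big|c_1(1-3w)^2+c_2(1+w)^2\big|^{1/2}\,,\nonumber\\
\Omega_X&=&c_1(1-3w)+c_2|1+3w|^{1/2}\,.
\end{eqnarray}
Imposing $\Omega_X(-1)=1$ and writing $e=\Omega_X(1/3)$, we find in
the same order
\begin{eqnarray}
\Omega_X(0)&=&\tfrac14+\tfrac34e\,,\nonumber\\
\Omega_X(0)&\le&\tfrac14\sqrt{1+9e^2}\,,\nonumber\\
\Omega_X(0)&=&\tfrac14+\big(\tfrac1{\sqrt2}-\tfrac14\big)e\,.
\end{eqnarray}
Even $e=0.1$ leaves $\Omega_X(0)<0.33$, while $0.84$ is needed.

We propose instead, for $0<f<3/4$,
\begin{equation}\label{model}
\kappa F=\frac U4+\Big(\frac34-f\Big)\min\{U,V\}\,.
\end{equation}
Since $V-U=4\kappa p$, this is equivalent to
\begin{equation}\label{W0}
W=\begin{cases}
f\rho+3(1-f)p\,, & p\ge0\,,\\
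f(\rho+p)\,, & p\le0\,,
\end{cases}
\end{equation}
and all the conditions (\ref{three}) hold. For $p\ge0$ the cutoff is
the Ricci one of Ref.~\cite{TS}. For $p\le0$ it is of the type of
Ref.~\cite{GO}. The curvature itself selects the branch.

The form (\ref{model}) is forced by two limits. Define
\begin{equation}
\rho_m\equiv\rho_b/f\,.
\end{equation}
If $\rho=\rho_m+\rho_r$ is to solve Eq.~(\ref{law}), then
$g=f(1-3w)+3w$ on $0<w<1/3$. If $\rho=\rho_m+\rho_\Lambda$, with
constant $\rho_\Lambda>0$, is to solve it in the absence of
radiation, then $g=f(1+w)$ on $-1<w<0$. Together these give
Eq.~(\ref{W0}).

We also consider a smooth deformation. For $\epsilon>0$ we replace
$\min\{U,V\}$ in Eq.~(\ref{model}) by the root $M_\epsilon$ of
\begin{equation}\label{quartic}
27\,(U-M)(V-M)^3=256\,\epsilon\,M^4
\end{equation}
with $0<M<\min\{U,V\}$. On this interval the left side decreases
strictly to zero and the right side increases from zero. The root is
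therefore unique and simple, and so analytic in $U,V>0$. It is
homogeneous of degree one, it decreases strictly with $\epsilon$, and
it tends to $\min\{U,V\}$ as $\epsilon\to0$. We call the two models
mod$_0$ and mod$_\epsilon$.

\section{The expansion history}
\label{sec3}

We first find all the solutions of mod$_0$. Put
\begin{equation}
y=\rho_v-f\rho\,,\qquad \nu=\frac f{1-f}\in(0,3)\,.
\end{equation}
By Eqs.~(\ref{law}) and (\ref{W0}), $y=3(1-f)p$ for $p\ge0$ and
$y=fp$ for $p\le0$. Energy conservation gives $y'=-3y-\rho_r+3fp$,
that is,
\begin{equation}\label{ode}
y'=-\rho_r-(3-\nu)\max\{y,0\}\,.
\end{equation}
The right side is globally Lipschitz in $y$, so solutions are unique,
also across the change of branch. Where $y\le0$ we have
$y'=-\rho_r<0$. Hence $y$ changes sign at most once, and it is
positive at early times because $\int\rho_r\,d\ln a$ diverges as
$a\to0$. While $y>0$,
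\begin{eqnarray}
y&=&(1-f)\rho_r-Ka^{\nu-3}\,,\nonumber\\
\rho-3p&=&\rho_m+\frac{Ka^{\nu-3}}{f(1-f)}\,,
\end{eqnarray}
where $K$ is the only integration constant.

If $K<0$, then $y$ stays positive and $\rho-3p$ vanishes at finite
$a$, so the solution leaves the physical range. If $K=0$, then
$\rho=\rho_m+\rho_r$ at all times. If $K>0$, then $y$ vanishes at a
unique $a_*$, and afterwards $y=[\rho_r-\rho_r(a_*)]/4$. We define
\begin{equation}
\rho_\Lambda\equiv\frac{\rho_r(a_*)}{4f}\,,\qquad u=\frac a{a_*}\,,
\end{equation}
and obtain from $\rho=(\rho_v-y)/f$
\begin{equation}\label{sol}
\rho=\begin{cases}
\rho_m+\rho_r+4(1-f)\rho_\Lambda u^{\nu-3}\,, & u\le1\,,\\[2pt]
\rho_m+\dfrac{3}{4f}\,\rho_r+\rho_\Lambda\,, & u\ge1\,.
\end{cases}
\end{equation}
This solution stays in the physical range. Indeed, $\rho>3p\ge0$ for
$u\le1$, while $\rho+p=\rho_v/f>0$ and $p\le0$ for $u\ge1$.

Thus \emph{every solution that stays in the physical range, except
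the one with $K=0$, passes from radiation domination through a matter
era with $\rho_m=\rho_b/f$ to de Sitter space.} The vacuum energy is
an integration constant, and it is necessarily positive. Every value
$\rho_\Lambda>0$ occurs.

We now compare Eq.~(\ref{sol}) with the $\Lambda$CDM model that has
the same $\rho_m$, $\rho_r$ and $\rho_\Lambda$. For
$\Delta=\rho-(\rho_m+\rho_r+\rho_\Lambda)$ we have
\begin{equation}\label{Delta}
\frac{\Delta}{\rho_m}=\frac{\rho_\Lambda}{\rho_m(a_*)}\times
\begin{cases}
4(1-f)u^\nu-u^3\,, & u\le1\,,\\
(3-4f)/u\,, & u\ge1\,.
\end{cases}
\end{equation}
Both expressions after the brace lie between $0$ and $4(1-f)$. The
prefactor can be written in terms of the time-independent number
\begin{equation}
\epsilon_\Lambda\equiv\frac{\rho_\Lambda\rho_r^3}{\rho_m^4}\,.
\end{equation}
Evaluating it at $a_*$ gives
$\rho_\Lambda/\rho_m(a_*)=(4f\epsilon_\Lambda)^{1/4}/(4f)$. Using
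$\sqrt{1+x}\le1+x/2$, we conclude that \emph{at every redshift, past
and future,}
\begin{equation}\label{bound}
0<\frac{H}{H_{\Lambda{\rm CDM}}}-1\le
\frac{1-f}{2f}\,(4f\epsilon_\Lambda)^{1/4}\,.
\end{equation}

For $\Omega_m=0.315$, $\Omega_\Lambda=0.685$,
$\Omega_r=9.2\times10^{-5}$ and $f=0.157$ \cite{Planck}, one has
$\epsilon_\Lambda\simeq5.4\times10^{-11}$, and the right side is
$0.65\%$. The branch changes at $z_*\simeq7.3$. The relative
difference in $H$ is below $2\times10^{-4}$ today, and it tends to
zero in the radiation era. At recombination $\Delta$ amounts to
$0.5\%$ of the matter density, which is a definite prediction of
mod$_0$. Table~\ref{tab} compares the model with its predecessors.

\begin{table}
\begin{tabular}{l|c|c|c}
\hline
Cutoff & $\Omega_X(0)$ & $\Omega_X(1/3)$ & Bare vacuum\\
\hline
Ref.~\cite{ABLQ}, mod$_1$ & $0.49$ & $0.42$ & no\\
Ricci, constant DE \cite{GCS} & $0.25$ & $0$ & no\\
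Ricci DM \cite{TS} & $0.84$ & $0$ & yes\\
Eq.~(\ref{model}) & $0.84$ & $0$ & no\\
\hline
\end{tabular}
\caption{Holographic fraction of the density in the matter and
radiation eras. The first row is computed from the fitted densities
reported in Ref.~\cite{ABLQ}. Replacing all the DM requires
$\Omega_X(0)\simeq0.84$.}
\label{tab}
\end{table}

The remaining difference can be removed. On a $\Lambda$CDM
background,
\begin{equation}
U-\kappa\rho_m=4\kappa\rho_\Lambda\,,\qquad
V-\kappa\rho_m=\tfrac43\kappa\rho_r\,.
\end{equation}
For $\epsilon=\epsilon_\Lambda$ the root of Eq.~(\ref{quartic}) is
therefore $M_\epsilon=\kappa\rho_m$, and
\begin{equation}\label{exact}
F=(1-f)\rho_m+\rho_\Lambda\,.
\end{equation}
Hence \emph{mod$_\epsilon$ with $\epsilon=\epsilon_\Lambda$ has the
full $\Lambda$CDM history, radiation included, as an exact solution.}

On FRW backgrounds it is the only scale-free algebraic cutoff with
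this property. Along that history $-w'/3$ is the density-weighted
variance of the values $1/3$, $0$ and $-1$, so $w$ decreases strictly
through the whole physical range. Equation~(\ref{law}) then
determines $g$ everywhere.

\section{Low redshift regime: cosmography and stability}
\label{sec4}

The deceleration and jerk parameters, $q=-\ddot a/(aH^2)$ and
$j=\dddot a/(aH^3)$, satisfy
\begin{equation}\label{qj}
w=\frac{2q-1}{3}\,,\qquad q'=q+2q^2-j\,.
\end{equation}
For mod$_0$ at $z<z_*$, Eq.~(\ref{sol}) gives
\begin{equation}
q=-1+\frac{3\rho_m}{2\rho}+\frac{3\rho_r}{2f\rho}\,,\qquad
j=1+\frac{3\rho_r}{2f\rho}\,.
\end{equation}
Thus $q_0\simeq-0.53$ and $j_0\simeq1.00$, within the ranges
$q_0=-0.589\pm0.084$ and $j_0=1.359\pm0.518$ found in
Ref.~\cite{ABLQ}. We now show that the same two parameters control
the perturbations of \emph{any} scale-free algebraic cutoff, if
$\rho_X=F$ is imposed at every point.

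\subsection{The sound speed}

Let $F$ be continuously differentiable near the background curvature.
Its differential there is a linear function on curvature tensors,
invariant under spatial rotations. It therefore depends only on the
rotational average of the curvature perturbation, taken in an
orthonormal frame. The Weyl tensor consists of two spin-two pieces
and averages to zero. The average of the Einstein tensor is fixed by
$\delta\rho$ and $\delta p$. Whatever invariants enter $F$, we thus
have
\begin{equation}\label{dF}
\delta\rho-\delta F=W_\rho\,\delta\rho+W_p\,\delta p\,,
\end{equation}
where subscripts on $W$ and $g$ denote derivatives. The pointwise
relation $\delta\rho_X=\delta F$ becomes
\begin{equation}\label{dp}
\delta p_X=c_s^2\,\delta\rho_X+\frac{1-W_\rho}{W_p}\,\delta\rho_v
-\delta p_v\,,
\end{equation}
with
\begin{equation}
c_s^2=-\frac{W_\rho}{W_p}=w-\frac{g}{g_w}\,.
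\end{equation}

The logarithmic derivative of Eq.~(\ref{law}) gives
$g_w w'=3g\,(w-w_v)$, where $w_v=p_v/\rho_v\ge0$. Whenever
$w\ne w_v$, it follows that $W_p=g_w\ne0$ and
\begin{equation}\label{cs}
c_s^2=w-\frac{w'}{3(w-w_v)}\,.
\end{equation}
The cutoff has dropped out. Without radiation, Eqs.~(\ref{qj}) turn
this into
\begin{equation}\label{csqj}
c_s^2=-1+\frac{2\,(j-1)}{3\,(2q-1)}\,,
\end{equation}
whose last term is the second statefinder of Ref.~\cite{Sahni}. Any
cutoff that mimics $\Lambda$CDM at late times has $c_s^2\simeq-1$.
For $q_0=-0.589$, a non-negative $c_s^2$ would require
$j_0\le3q_0-1/2\simeq-2.3$.

The sign does not depend on the data. At the onset of acceleration
$w=-1/3$ and $w'\le0$, so Eq.~(\ref{cs}) gives $c_s^2\le-1/3$, with
or without radiation.

\subsection{Short wavelengths}

We use conformal time $\tau$, $\mathcal H=aH$, and the Newtonian
gauge with the conventions of Ref.~\cite{MB}. For this argument
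baryons and radiation are perfect fluids. With
$Q_i=(\rho_i+p_i)\theta_i/k$, each component obeys
\begin{eqnarray}\label{cons}
\partial_\tau\delta\rho_i&=&-kQ_i-3\mathcal H(\delta\rho_i+\delta p_i)
+3(\rho_i+p_i)\partial_\tau\phi\,,\nonumber\\
\partial_\tau Q_i&=&k\,\delta p_i-4\mathcal HQ_i
+k(\rho_i+p_i)\psi\,.
\end{eqnarray}
The potentials follow from the constraints
\begin{eqnarray}\label{einst}
k^2\phi&=&-\tfrac12\kappa a^2\Big(\delta\rho
+\frac{3\mathcal H}{k}\sum_iQ_i\Big)\,,\nonumber\\
k\,(\partial_\tau\phi+\mathcal H\psi)&=&\tfrac12\kappa a^2\sum_iQ_i\,,
\end{eqnarray}
with $\psi=\phi$. The vector $Y=(\delta\rho_i,Q_i)$ therefore
satisfies $\partial_\tau Y=[kA(\tau)+B]Y$, where $A$ is continuous
and $B$ is bounded as $k\to\infty$. By Eq.~(\ref{dp}), $A$ is block
triangular. The visible blocks have eigenvalues $0$ and
$\pm i/\sqrt3$, and the $X$ block has eigenvalues $\pm\sqrt{-c_s^2}$.

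Suppose that $c_s^2=-c^2$, with $c>0$, at a time $\tau_0$. The
eigenvalue $c$ is simple, and all others have non-positive real part.
We can thus choose a fixed basis, $Y=(\xi,\eta)$, in which
$A(\tau_0)=c\oplus A_1$ and
${\rm Re}\langle\eta,A_1\eta\rangle\le c|\eta|^2/4$. Take a time
interval on which $\|A(\tau)-A(\tau_0)\|\le c/8$, and let $k$ be so
large that $\|B\|\le kc/8$. Then $N=|\xi|^2-|\eta|^2$ satisfies
\begin{equation}
\partial_\tau N\ge2kc|\xi|^2-\frac{kc}2|\eta|^2-\frac{kc}2|Y|^2
\ge kc\,N\,.
\end{equation}
Data with $\eta=0$ grow at least as $\exp[kc(\tau-\tau_0)/2]$, which
exceeds every power of $k$.

We conclude that \emph{if a smooth scale-free algebraic cutoff is
imposed pointwise on a conserved perfect fluid, and the Universe
passes from deceleration to acceleration, the linear initial value
problem is ill posed in every Sobolev space.} Karwan and Thitapura
\cite{KT} found this instability for the Ricci cutoff. The argument
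above shows that no choice of invariants avoids it. In particular,
the spectra of Ref.~\cite{ABLQ} do not follow from the pointwise
relation, and our own cutoff cannot be imposed pointwise either.

\section{Inhomogeneities and anisotropies}
\label{sec5}

The holographic bound concerns the total energy of a region of
cosmological size. It need not fix the density at each point, and
nonlocal perturbations are familiar from the event horizon cutoff
\cite{LLW}. This leaves room for a divergence in the local relation.
We postulate
\begin{equation}\label{new}
\rho_X=F+\sigma D_\mu\big(\ell^2D^\mu p_X\big)\,,\qquad
\ell^2=\frac{12}{U+3V}\,.
\end{equation}
Here $D_\mu$ is the covariant derivative projected orthogonally to
the four-velocity of $X$, and $\sigma>0$ is dimensionless. On the
background $\ell=1/H$.

Equation~(\ref{new}) is covariant and contains no scale. The new term
vanishes on FRW, so Sec.~\ref{sec3} is unchanged. For irrotational
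flow with closed orthogonal slices it integrates to zero, and the
total energy obeys $\int\rho_X=\int F$ exactly.

Let $\rho_c=\rho_X+p_X$ and $\delta_X=\delta\rho_X/\rho_c$, and let
\begin{equation}
\pi=\delta p_X-\theta_X\,\partial_\tau p_X/k^2
\end{equation}
be the pressure perturbation in the rest frame of $X$. At linear
order the new term equals $-\sigma k^2\pi/\mathcal H^2$. By
Eq.~(\ref{dF}), the relation (\ref{new}) becomes
\begin{equation}\label{pi}
\Big(W_p+\frac{\sigma k^2}{\mathcal H^2}\Big)\pi=J\,,
\end{equation}
where
\begin{equation}\label{J}
J=(1-W_\rho)\delta\rho_v-W_\rho\,\delta\rho_X
-W_p\Big(\delta p_v+\frac{\theta_X\partial_\tau p_X}{k^2}\Big).
\end{equation}
Using $\partial_\tau\rho_c=-3\mathcal H\rho_c+\partial_\tau p_X$, the
conservation laws (\ref{cons}) take the form
\begin{eqnarray}\label{X}
\partial_\tau\delta_X&=&-\theta_X+3\partial_\tau\phi
-\frac{3\mathcal H\pi}{\rho_c}\nonumber\\
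&&-\frac{\partial_\tau p_X}{\rho_c}
\Big(\delta_X+\frac{3\mathcal H\theta_X}{k^2}\Big)\,,\nonumber\\
\partial_\tau\theta_X&=&-\mathcal H\theta_X+k^2\psi
+\frac{k^2\pi}{\rho_c}\,.
\end{eqnarray}
Vector and tensor modes obey the usual perfect fluid equations. If
$W_p\ge0$, Eq.~(\ref{pi}) gives the key estimate
\begin{equation}\label{key}
|k^2\pi|\le\frac{\mathcal H^2}{\sigma}\,|J|\,.
\end{equation}
The pressure force no longer grows with $k$.

\subsection{The pressure force}

Both models have $W_p>0$ and $\rho_c>0$. For mod$_0$, $W_p$ equals
$3(1-f)$ before $a_*$ and $f$ after it. By Eq.~(\ref{sol}), $\rho_c$
exceeds $(1-f)\rho_m$ on both branches. The coefficients of the
linear equations are bounded and have a single jump, at $a_*$.

For mod$_\epsilon$ on the solution (\ref{exact}), $p_X$ is constant
and $\rho_c=(1-f)\rho_m$. Homogeneity of $W$ and the time derivative
of Eq.~(\ref{law}) give
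\begin{eqnarray}\label{two}
W_\rho\,\rho+W_p\,p&=&f\rho_m+\rho_r\,,\nonumber\\
W_\rho(3\rho_m+4\rho_r)+\tfrac43W_p\,\rho_r&=&3f\rho_m+4\rho_r\,.
\end{eqnarray}
Introduce the positive weights
\begin{equation}
(n_1,n_2,n_3)=
\frac{(\rho_m\rho_r,\;9\rho_\Lambda\rho_m,\;16\rho_\Lambda\rho_r)}
{\rho_m\rho_r+9\rho_\Lambda\rho_m+16\rho_\Lambda\rho_r}\,,
\end{equation}
which sum to one. The solution of Eqs.~(\ref{two}) is
\begin{eqnarray}
W_\rho&=&fn_1+fn_2+\tfrac34n_3\,,\nonumber\\
W_p&=&3(1-f)n_1+fn_2+\tfrac34n_3\,.
\end{eqnarray}
Hence $f\le W_\rho\le3/4$, $W_p\ge f$, and
$1-W_\rho-W_p/3=(1-4f/3)n_2$. Eliminating $W_\rho\rho_c$ from
Eq.~(\ref{J}) with the second of Eqs.~(\ref{two}), we find
\begin{equation}\label{Jrel}
\frac J{\rho_c}=\beta_b\,(\delta_b-\delta_X)
+\beta_r\Big(\frac34\delta_r-\delta_X\Big)\,,
\end{equation}
with
\begin{equation}
\beta_b=\frac{f(1-W_\rho)}{1-f}\,,\qquad
\beta_r=\frac{3-4f}{4(1-f)}\,n_3\,.
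\end{equation}
Clearly $0<\beta_b\le f$. The inequality of arithmetic and geometric
means gives $\rho_r+9\rho_\Lambda\ge4(27\rho_r\rho_\Lambda^3)^{1/4}$.
Thus $n_3\le4(\epsilon/27)^{1/4}$ and
$\beta_r\le(3\epsilon)^{1/4}\simeq0.004$. At all times and on all
scales,
\begin{equation}\label{force}
\Big|\frac{k^2\pi}{\rho_c}\Big|\le\frac{\mathcal H^2}{\sigma}
\Big[f|\delta_b-\delta_X|
+(3\epsilon)^{1/4}\Big|\frac34\delta_r-\delta_X\Big|\Big].
\end{equation}
Only relative perturbations produce a force. In the matter era it
should be compared with the gravitational term
$|k^2\psi|\simeq\frac32\mathcal H^2|\delta_m|$.

\subsection{The Einstein--Boltzmann system}

We now include photons and massless neutrinos with their full angular
dependence, together with pressureless baryons and Thomson scattering
\cite{MB}. The photon and neutrino temperature perturbations obey
\begin{equation}\label{boltz}
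(\partial_\tau+ik\mu)\Theta=\partial_\tau\phi-ik\mu\psi
+\mathcal C\,,
\end{equation}
and the polarization $\Theta_P$ obeys the same equation without the
metric terms. The collision term $\mathcal C$ vanishes for neutrinos.
For photons it is the Thomson rate times a bounded, $k$-independent
linear function of $\Theta_\gamma$, $\Theta_P$ and $\theta_b/k$. The
baryon drag is proportional to $\theta_\gamma-\theta_b$, where
$\theta_\gamma=3k\Theta_{\gamma1}$. The constraints (\ref{einst})
still hold, and $k^2(\phi-\psi)$ is a linear combination of the
quadrupoles.

Fix a time interval $[\tau_i,\tau_f]$ with $\tau_i>0$, of length $T$,
and a wavenumber $k_0>0$. Consider
\begin{equation}
Y=(\delta_X,\theta_X,\delta_b,\theta_b,
k\Theta_\gamma,k\Theta_P,k\Theta_\nu)
\end{equation}
in $\mathbb C^4\oplus L^2([-1,1])^3$. For $k\ge k_0$, the constraints
bound $k^2\phi$, $k^2\psi$ and $k^2\partial_\tau\phi$ by a
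$k$-independent multiple of $\|Y\|$. The same is then true of the
right side of Eq.~(\ref{boltz}) multiplied by $k$, of the right sides
of the baryon equations, and of $J$. The system therefore has the
form
\begin{equation}
\partial_\tau Y=(A_0+B_0+B_\sigma)\,Y\,.
\end{equation}
Here $A_0$ multiplies the last three entries by $-ik\mu$ and
generates a unitary group. The operator $B_\sigma$ contains the two
terms with $\pi$ in Eqs.~(\ref{X}), and $B_0$ contains everything
else. By Eq.~(\ref{key}),
\begin{equation}
\|B_0\|\le b_0\,,\qquad \|B_\sigma\|\le b_1/\sigma\,,
\end{equation}
with $b_0$ and $b_1$ independent of $k\ge k_0$ and of $\sigma$.

The propagator of $A_0+B_0$ from $\tau'$ to $\tau$ has norm at most
$e^{b_0(\tau-\tau')}$. The term of order $n$ in the Dyson series for
$B_\sigma$ is then bounded by $e^{b_0T}(b_1T/\sigma)^n/n!$. Let
$Y_\infty$ be the solution with $\pi=0$ and the same initial data.
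Summing the series gives
\begin{eqnarray}\label{main}
\|Y(\tau)\|&\le&e^{(b_0+b_1/\sigma)T}\,\|Y(\tau_i)\|\,,\\
\|Y(\tau)-Y_\infty(\tau)\|&\le&
e^{b_0T}\big(e^{b_1T/\sigma}-1\big)\|Y(\tau_i)\|\,.\nonumber
\end{eqnarray}

Thus \emph{for every $\sigma>0$ the linear problem is well posed for
both models, with bounds uniform in $k\ge k_0$.} The limit
$\sigma\to\infty$ is a fluid with zero rest-frame sound speed, as
prescribed in Ref.~\cite{CS} and realized by a constrained scalar
field in Ref.~\cite{LSV}.

For mod$_\epsilon$ on the solution (\ref{exact}) we have
$\partial_\tau p_X=0$, so Eqs.~(\ref{X}) with $\pi=0$ are exactly the
equations of cold DM. In this case $Y_\infty$ is the $\Lambda$CDM
solution. Therefore \emph{the microwave background and matter
transfer functions equal those of $\Lambda$CDM up to $O(1/\sigma)$,
in the sense of Eq.~(\ref{main}).}

The proof uses only $W_p\ge0$, $\rho_c>0$ and bounded coefficients.
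It thus applies also to the dustlike solution of Ref.~\cite{TS}, for
which $W_p=3(1-f)$ and $p_X$ is constant. Equation~(\ref{new})
provides a covariant completion in which that model clusters.

\subsection{Late-time growth}

Without radiation the bounds for mod$_0$ become explicit. The
background is $\rho=\rho_m+\rho_\Lambda$, with $W_\rho=W_p=f$. Define
\begin{equation}
S=\delta_X-\delta_b\,,\quad
Z=\frac{\theta_b-\theta_X}{\mathcal H}\,,\quad
\chi=\frac{f}{f+\sigma k^2/\mathcal H^2}\,.
\end{equation}
Equation~(\ref{pi}) gives $\pi=-\chi\rho_cS$. Subtracting the baryon
equations from Eqs.~(\ref{X}) eliminates the potentials and leaves
\begin{eqnarray}
S'&=&Z+3\chi S\,,\nonumber\\
Z'&=&-(1-q)Z+\frac f\sigma(1-\chi)S\,.
\end{eqnarray}
Here $q\le1/2$, and $\chi\le f/\sigma$ for $k\ge\mathcal H$. Hence
$(|S|+2|Z|)'\le(5f/\sigma)|S|$. Inside the horizon, the relative mode
grows at most as
\begin{equation}
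|S|+2|Z|\propto a^{5f/\sigma}\,,
\end{equation}
whatever the value of $k$. Already for $\sigma=1$ this is slower than
the matter era growing mode $\delta_m\propto a$.

If $S=Z=0$ initially, then $\pi=0$ and the growth is exactly that of
$\Lambda$CDM for every $\sigma$. The Ricci model with constant DE has
a similar adiabatic solution \cite{KT}. In mod$_0$ the statement
holds nonlinearly. Take any solution of Einstein's equations with
dust of density $\rho_m>0$ and constant $\rho_\Lambda\ge0$. Then
$U=\kappa(\rho_m+4\rho_\Lambda)\ge V=\kappa\rho_m$, so
$F=(1-f)\rho_m+\rho_\Lambda$. Assign the density $f\rho_m$ to
baryons, and set $\rho_X=F$ and $p_X=-\rho_\Lambda$, with a common
velocity. Both fluids are conserved and Eq.~(\ref{new}) holds. Thus
\emph{every $\Lambda$CDM dust space-time, including spherical
collapse up to shell crossing, is an exact solution of mod$_0$.}

\section{Conclusion}
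\label{sec6}

Second order invariants can generate the entire dark sector from
baryons and radiation. The cutoff (\ref{model}) does so with one
dimensionless parameter. It needs neither the particle DM and extra
radiation of Ref.~\cite{ABLQ} nor the bare vacuum energy of
Ref.~\cite{TS}. Its expansion history obeys the uniform bound
(\ref{bound}), and the deformation (\ref{quartic}) makes the
agreement with $\Lambda$CDM exact.

Clustering depends on how the holographic relation is imposed. For a
perfect fluid, the pointwise relation fails for every smooth
scale-free algebraic cutoff, because the kinematics forces a negative
squared sound speed. The relation (\ref{new}) keeps the same
background, has well-posed linear perturbations, and leads to cold DM
with corrections controlled by $1/\sigma$.

Several questions remain open. Equation~(\ref{new}) is a postulated
field equation. We have not derived it from an action, nor proved
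nonlinear well-posedness. The values of $f$ and of the integration
constant $\rho_\Lambda$ are inputs, so the smallness of
$\rho_\Lambda$ is not explained. We took $\rho_r\propto a^{-4}$
throughout. Mass thresholds such as $e^\pm$ annihilation produce a
transient response in any cutoff of Ricci type \cite{GCS}, and its
effect on nucleosynthesis must be computed separately. Finally, the
constants in Eq.~(\ref{main}) are not sharp. An observational lower
bound on $\sigma$ requires a numerical integration of
Eqs.~(\ref{pi})--(\ref{X}).

\end{document}
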